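\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbf{E}}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\hx}{\hat x}
\newcommand{\hB}{\hat B}

\title{All-Pay Auctions with Independent Values\\ Are at Least $3/4$ Efficient}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In many competitions everyone pays for their effort and only the highest effort is rewarded. The standard model of such a contest is the all-pay auction. When the contestants are asymmetric, its equilibria need not give the prize to the one who values it most. Syrgkanis and Tardos (2013) showed that every Bayes--Nash equilibrium obtains at least half of the optimal welfare. Their smoothness method cannot give more, and it has been open whether one half is the right answer for independent private values.

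We show that it is not. For any number of bidders with independent values, every Bayes--Nash equilibrium obtains at least $3/4$ of the optimal welfare. This lowers the bound on the price of anarchy from $2$ to $4/3$, against a known lower bound of $1.185$. As in the analysis of procrastination by Gravin, Immorlica, Lucier and Pountourakis (2016), we view an agent's options as a pricing menu. We reduce the equilibrium problem to an inequality about a single buyer, which we prove with an explicit potential function.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Prizes are often allocated by effort that cannot be recovered. Programmers finish their entries to a crowdsourcing contest before learning who will be paid. Firms run rival research programs although only one of them will hold the patent. Lobbyists spend their budgets whether or not they obtain the contract. One would hope that the prize goes to the contestant who values it most. But a strong contestant may economize on effort, and a weak one may gamble that she has done so.

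Economists model these situations by the \emph{all-pay auction}: every bidder pays her bid, and the highest bid wins. Equilibria are well understood when the bidders are symmetric, when there are two of them, or when values are public. With many asymmetric bidders and private values there is no general formula. One therefore asks for a guarantee that holds in every equilibrium. The \emph{price of anarchy} is the worst-case ratio between the expected highest value and the expected value of the winner.

To see how welfare is lost, consider a favorite with value $1$ who faces a crowd of rivals with value $0.57$. She could win for certain by bidding $0.57$. The crowd would then stay out, and she would want to bid less. In equilibrium she randomizes, a rival wins more than a third of the time, and about $15.6\%$ of the welfare is lost. Christodoulou, Sgouritsa and Tang~\cite{CST} showed that instances of this kind are the worst ones when values are public, so that the price of anarchy is then about $1.185$.

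With private values, the best upper bound we know of is $2$, due to Syrgkanis and Tardos~\cite{ST}. It is proved by a smoothness argument, in which the highest-value bidder deviates to a uniformly random bid. Such arguments also apply to coarse correlated equilibria, and for those the factor $2$ is tight~\cite[Theorem C.6]{KST}. Any improvement must therefore use the independence of the bids. We ask: can private information alone cost a contest half of its welfare? Our main result is that it cannot.

\begin{theorem}
\label{thm:main}
In a single-item all-pay auction with independent private values of finite mean, every Bayes--Nash equilibrium has expected welfare at least $3/4$ of the optimum.
\end{theorem}

The theorem allows any number of bidders, mixed strategies, and distributions with atoms, gaps or unbounded support. It narrows the range for the price of anarchy from $[1.185,2]$ to $[1.185,4/3]$. We do not determine the exact value.

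The proof goes through single-buyer pricing. In equilibrium, each bidder faces a menu that sells winning probabilities at various prices. We compare her with a hypothetical \emph{entrant}, who faces the menu created by all of the bidders together. The entrant's menu attaches a value to each bid, and we use this value as a common yardstick. When the wrong bidder wins, the part of the loss above the yardstick is charged to the loser and the part below it to the winner. Each bidder's charge then depends only on her own menu and bid distribution. We show that, however these are designed, the charge is at most one third of her own contribution to welfare.

\subsection{Related work}

\paragraph{Contests} Baye, Kovenock and de Vries~\cite{BKV} characterize all-pay equilibria under complete information. Amann and Leininger~\cite{AL} solve the case of two asymmetric bidders with private values. Parreiras and Rubinchik~\cite{PR} show that with three or more bidders, some may drop out entirely and others may have gaps in their bids. Such gaps are the main technical obstacle in our analysis. Chawla, Hartline and Sivan~\cite{CHS} study all-pay auctions as a model of crowdsourcing.

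\paragraph{Price of Anarchy} The smoothness framework of~\cite{ST} is surveyed in~\cite{RST}. For the first-price auction it gives efficiency $1-1/e$. Hoy, Taggart and Wang~\cite{HTW} used independence to raise this to $0.743$, and Jin and Lu~\cite{JL} found the tight value $1-1/e^2$. For all-pay auctions the closest work is~\cite{CST}, whose improvements on smoothness concern mixed Nash equilibria under complete information.

\paragraph{Techniques} Gravin, Immorlica, Lucier and Pountourakis~\cite{GILP} bound the cost of procrastination by viewing an agent's options as a pricing menu designed by an adversary. They then use the fact, due to Myerson~\cite{Myerson}, that linear objectives over menus are optimized by posted prices. We also view an agent's options as a menu, but in an equilibrium, where the menus constrain each other. Our use of concave majorants is a form of Myerson's ironing. Analyzing a bidder through the menu she faces also underlies the work of Hartline, Hoy and Taggart~\cite{HHT}. Our entrant is an ironed, all-pay counterpart of the pseudo bidder of~\cite{JL}.

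\section{Model}
\label{sec:model}

There are $n\ge2$ bidders with independent values $v_i\ge0$ of finite mean. Each bidder learns her own value and submits a bid $b_i\ge0$, possibly at random. The highest bid wins, and ties are broken by any fixed, possibly random, rule that depends only on the bids. Bidder $i$ has utility $v_i-b_i$ if she wins and $-b_i$ otherwise. In a Bayes--Nash equilibrium the pairs $(v_i,b_i)$ are independent across bidders, and almost surely $b_i$ maximizes the expected utility of bidder $i$ given $v_i$.

\begin{definition}
The \emph{welfare} $W$ of an equilibrium is the expected value of the winner, and $\opt=\E[\max_i v_i]$. The \emph{price of anarchy} is the supremum of $\opt/W$ over all instances with $\opt>0$ and all of their equilibria.\footnote{As in~\cite{ST,CST}, bids are transfers to the organizer and do not reduce welfare.}
\end{definition}

Fix an equilibrium, and write
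\[
q_i(b)=\Pr[b_i\le b],\qquad x_i(b)=\prod_{j\ne i}q_j(b),\qquad B(b)=\prod_j q_j(b)=q_i(b)x_i(b).
\]
Let $\lambda=\inf\{b:B(b)=1\}\in[0,\infty]$. A \emph{type} of bidder $i$ is a realization $(v,b)$ of $(v_i,b_i)$. Statements about all types are meant to hold with probability one. We begin with some standard facts.

\begin{lemma}
\label{lem:basic}
The following hold for every bidder $i$.
\begin{enumerate}
\item[(a)] A type $(v,b)$ with $v>0$ wins with probability exactly $x_i(b)$, and
\begin{equation}
\label{eq:ic}
v\,\bigl(x_i(t)-x_i(b)\bigr)\le t-b\qquad\text{for all }t\ge0.
\end{equation}
\item[(b)] The bid $b_i$ has no atom in $(0,\infty)$, and $x_i<1$ on $[0,\lambda)$.
\item[(c)] We can write $v_i$ and $b_i$ as nondecreasing functions of a \emph{rank} $\xi_i$ that is uniform on $[0,1]$. We have $\xi_i\le q_i(b_i)$, with equality when $b_i>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
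(a) Any bid above $t$ wins with probability at least $x_i(t)$. So the utility of the type is at least $vx_i(t)-t$ for every $t$, including $t=b$. It is also at most $vx_i(b)-b$.

(b) Suppose $b_i$ has an atom at $b>0$. The types bidding $b$ have positive value and a positive chance of winning, so $q_j(b)>0$ for all $j$. No other bidder has an atom at $b$, since by (a) both would have to win a tie between them. Hence $x_i$ is continuous at $b$, while $x_j$ jumps at $b$ for each $j\ne i$. A type's value is at least its bid, so~\eqref{eq:ic} shows that no $j\ne i$ bids in $[b-\varepsilon,b)$ for small $\varepsilon>0$. Then $x_i(b-\varepsilon)=x_i(b)$, contradicting~\eqref{eq:ic} for bidder $i$. Next, if $x_i(t)=1$ for some $t<\lambda$, then $i$ bids above $t$ with positive probability, which again contradicts~\eqref{eq:ic}.

(c) Types with value zero bid zero. For types $(v,b)$ and $(v',b')$ with positive values and $b<b'$, inequality~\eqref{eq:ic} gives $v(x_i(b')-x_i(b))\le b'-b\le v'(x_i(b')-x_i(b))$. Thus $v\le v'$, so value and bid are comonotone. The last statement follows from (b).
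\end{proof}

By part (a),
\[
W=\sum_i W_i,\qquad\text{where }W_i=\E[v_i\,x_i(b_i)].
\]
Part (a) also shows that no welfare is lost when all bids are zero, since a bidder with positive value must then win. We may therefore assume $\lambda>0$.

\section{Examples}
\label{sec:examples}

We give two examples, one for each kind of loss that the proof has to control. In both it helps to imagine an extra bidder, the entrant, who would win with probability $B(b)$ by bidding $b$.

\subsection{A Favorite Facing a Crowd}

This is the complete-information example from the introduction; see~\cite{CST}. The favorite has value $1$, and $N$ rivals have value $a<1$. On $[0,a]$, each rival bids with distribution function $G(b)=(1-a+b)^{1/N}$, and the favorite with $H(b)=b/(aG(b)^{N-1})$. Every bid in $(0,a]$ gives utility $1-a$ to the favorite and $0$ to a rival, and no bid gives more. As $N\to\infty$, the probability that a rival wins tends to
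\[
\int_0^a\frac{b\,db}{a(1-a+b)}=1+\frac{1-a}{a}\ln(1-a).
\]
For $a=0.57$ this is $0.3633\ldots$, and $\opt/W$ tends to $1.185\ldots$

In the limit $B(b)=b/a$, so the entrant is indifferent among these bids when her value is $a$. The loss occurs because a bidder whose value is \emph{above} the entrant's is outbid.

\subsection{Two Rivals Deterring an Outsider}
\label{sec:rivals}

Each of two rivals has value $2/3$ with probability $2/3$, and value $5/3$ otherwise. The low type bids uniformly on $[0,4/9]$ and the high type uniformly on $[4/9,1]$. An outsider has value $1$ and bids $0$. The rivals' bid distribution $q$ has slope $3/2$ and then $3/5$, so both of their types are best responding. The outsider would win with probability $q(b)^2$. This is convex on each of the two intervals and equals $b$ at their endpoints, so she cannot gain by bidding. We have $\opt=37/27$ and $W=33/27$.

Here the least concave majorant of $B=q^2$ on $[0,1]$ is $b$, which corresponds to an entrant of value $1$. The loss occurs because the winner's value is \emph{below} the entrant's. The outsider contributes nothing to welfare, so this loss has to be charged to the winners.

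\section{Worst-Case Inefficiency}
\label{sec:worst}

In this section we reduce Theorem~\ref{thm:main} to an inequality about one buyer. We first determine how a bidder's menu is related to the entrant's, and then divide the welfare loss among the bidders.

From pricing theory we use the fact that a monotone rule is a mixture of threshold rules, so that a linear inequality need only be checked on thresholds. This is the reason that posted prices are optimal for one buyer~\cite{Myerson}.

\begin{lemma}
\label{lem:posted}
Let $\nu_1,\nu_2$ be measures on an interval, and let $f\ge0$ be nondecreasing. If $\nu_1(J)\le\nu_2(J)$ for every final segment $J$ of the interval, then $\int f\,d\nu_1\le\int f\,d\nu_2$. The same holds for nonincreasing $f$ and initial segments.
\end{lemma}

\begin{proof}
Write $\int f\,d\nu_k=\int_0^\infty\nu_k(\{f>y\})\,dy$.
\end{proof}

\subsection{Equilibria as Pricing Menus}

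Bidder $i$ is a buyer who can obtain the item with probability $x_i(b)$ at price $b$. The entrant can obtain it with probability $B(b)$ at price $b$. Let $\hx_i$ and $\hB$ be the least concave majorants of $x_i$ and $B$ on $[0,\infty)$.

If $f$ is $x_i$ or $B$, then $f$ is continuous. So $\hat f$ is continuous, $\hat f(0)=f(0)$, and $\hat f$ is affine on every interval on which $f<\hat f$. Also $f$ is nondecreasing, is below $1$ on $[0,\lambda)$, and tends to $1$ at $\lambda$. The same is then true of $\hat f$, which is therefore strictly increasing up to $\lambda$. Primes will denote right derivatives. On $(0,\lambda)$ define the positive, finite, nondecreasing functions
\[
\phi_i=1/\hx_i',\qquad\psi=1/\hB'.
\]
The function $\psi$ is our yardstick: $\psi(b)$ is the value at which the entrant would choose price $b$ from her ironed menu.

By~\eqref{eq:ic}, for each type $(v,b)$ with $v>0$, the line $t\mapsto x_i(b)+(t-b)/v$ lies above $x_i$ and hence above $\hx_i$. It follows that $x_i=\hx_i$ at every positive point of the support of $b_i$. Since $\hx_i$ has only countably many kinks, it also follows that $v_i=\phi_i(b_i)$ almost surely when $b_i>0$.

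Now fix a bidder and drop her index. On $(0,\lambda)$ define her \emph{ironed rank} $s$ and her \emph{relative strength} $r$ by
\[
s=\hB/\hx,\qquad r=\phi/\psi.
\]
If $x$ and $B$ are both concave, then $s=q$. In general the true rank $q$ may lag behind $s$. For a low-type rival in Section~\ref{sec:rivals}, $s=2/3$ throughout, while $q$ rises from $0$ to $2/3$. Part (c) of the next lemma limits how fast $q$ can catch up.

\begin{lemma}
\label{lem:structure}
The following hold on $(0,\lambda)$.
\begin{enumerate}
\item[(a)] $s$ is nondecreasing.
\item[(b)] $q\le s\le1$, and $\psi$ is constant on each component of the open set $\{q<s\}$.
\item[(c)] $q/\hB$ is positive and nonincreasing.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Fix $b$ and let $a=s(b)$, so that $\hB$ and $a\hx$ agree at $b$.

Suppose $q(b)\le a$. Then $B\le ax$ on $[0,b]$. The function equal to $\min(\hB,a\hx)$ on $[0,b]$ and to $\hB$ afterwards is concave and lies above $B$. Hence it lies above $\hB$, and $s\le a$ on $(0,b]$.

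Suppose $q(b)\ge a$. Then $B\ge ax$ on $[b,\infty)$. The function equal to $a\hx$ on $[0,b]$ and to $\min(\hB,a\hx)$ afterwards is concave and lies above $ax$. Hence it lies above $a\hx$, and $s\ge a$ on $[b,\lambda)$.

If $s(b_1)>s(b_2)$ for some $b_1<b_2$, then by continuity some $b\in(b_1,b_2)$ has $s(b_1)>s(b)>s(b_2)$. This contradicts both alternatives.

(b) Since $B\le x$, we have $s\le1$. At a positive point of the bidder's support, $q=B/\hx\le s$. As $q$ is constant on the gaps of the support, (a) extends this inequality to every $b$ such that the support meets $(0,b]$. For any other $b$ we have $q(b)=q(0)$, and $B\ge q(0)x$ implies $s\ge q(0)$. Finally, $q<s$ implies $B=qx<s\hx=\hB$, so $\hB$ is locally affine there.

(c) We first show that every point of $(0,\lambda)$ lies in the supports of at least two bidders. Suppose $b>0$ lies in the support of $b_j$. For all $t<b$ we have $x_j(t)\le\hx_j(t)<\hx_j(b)=x_j(b)$. So the other bidders put mass on every interval $(t,b)$, and $b$ lies in a second support. It also follows that the union of the supports has no gap in $(0,\lambda)$, since the right endpoint of a gap would violate this property.

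Given $b\in(0,\lambda)$, we can thus choose a bidder $j$, other than our fixed bidder, whose support contains $b$. Then $x_j(b)=\hx_j(b)>0$, and $q$ is one of the factors of $x_j$. So $q(b)>0$, and for $b<t<\lambda$,
\[
\frac{q(t)}{q(b)}\le\frac{x_j(t)}{x_j(b)}\le\frac{\hx_j(t)}{\hx_j(b)}\le\frac{\hB(t)}{\hB(b)}.
\]
The last step is (a) applied to bidder $j$.
\end{proof}

By (c), $q$ is locally Lipschitz on $(0,\lambda)$, as are $\hx$, $\hB$ and $s$. We have $\hB=s\hx$ and $\hB'=r\hx'$. Differentiating the first identity, and using (a) and (c), gives
\begin{equation}
\label{eq:dynamics}
\hx\,s'=(r-s)\,\hx',\qquad r\ge s,\qquad \hx'\ge\frac{s}{qr}\,\hx\,q'.
\end{equation}
The first two relations hold everywhere on $(0,\lambda)$, and the third holds almost everywhere.

\subsection{Charging the Loss to Individual Buyers}

Set $\kappa=1.17$ and $\mu=0.45$, and note that $4\kappa\mu\ge(1+\mu)^2$. If bidder $j$ wins with a bid $t>0$, then
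\[
\max_i v_i-v_j\le\bigl(\kappa\psi(t)-v_j\bigr)^++\sum_{i\ne j}\bigl(v_i-\kappa\psi(t)\bigr)^+.
\]
Taking expectations and using independence, we get $\opt-W\le\sum_iC_i$, where
\begin{align*}
C_i&=\int_{(0,\lambda)}(\kappa\psi-\phi_i)^+\,x_i\,dq_i+\E[L_i(v_i,b_i)],\\
L_i(v,b)&=\int_{(b,\lambda)}\bigl(v-\kappa\psi(t)\bigr)^+\,dx_i(t).
\end{align*}
It suffices to prove $C_i\le W_i/3$ for each $i$. We again fix the bidder and drop her index, except in $C_i$ and $W_i$. The next lemma bounds the charge to a losing type by a fraction of that type's own contribution to welfare.

\begin{lemma}
\label{lem:loser}
Every type $(v,b)$ satisfies $L(v,b)\le\mu\,(1-q(b))\,v\,x(b)$.
\end{lemma}

\begin{proof}
We may assume that $\psi(t)<v$ for some $t>b$, as otherwise $L(v,b)=0$. Let $e$ be the supremum of such $t$. It is finite because $\hB$ is bounded. On $(b,e)$ the function $g=\hB'-1/v$ is positive and nonincreasing. By the AM--GM inequality, $\kappa\psi/v+\mu v/\psi\ge1+\mu$. Hence on $(b,e)$,
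\[
(v-\kappa\psi)^+\le\mu v\,(v/\psi-1)=\mu v^2g,
\]
and the left side vanishes beyond $e$. By~\eqref{eq:ic}, the measure $v\,dx$ gives each initial segment of $(b,e)$ at most its length. Lemma~\ref{lem:posted} therefore yields
\[
L(v,b)\le\mu v\int_b^eg(t)\,dt=\mu v\Bigl(\hB(e)-\frac{e-b}{v}-\hB(b)\Bigr).
\]
Finally, $\hB(e)\le\hx(e)\le x(b)+(e-b)/v$ and $\hB(b)\ge q(b)x(b)$.
\end{proof}

The bound of Lemma~\ref{lem:loser} is weakest at low ranks, so we give those ranks a larger share of the budget $W_i/3$. Define
\[
\eta(\xi)=\begin{cases}0.45\,(1-\xi)&0\le\xi\le1/3,\\0.3&1/3<\xi\le2/3,\\0.325&2/3<\xi\le1,\end{cases}
\qquad\qquad\gamma(\xi)=\eta(\xi)-\mu(1-\xi).
\]
Then $\eta\ge0.3$, $\gamma\ge0$ and $\int_0^1\eta=1/3$. The function $\eta-1/3$ changes sign once, from positive to negative, so $\int_\xi^1\eta\le(1-\xi)/3$ for every $\xi$. Since $v\,x(b)$ is nondecreasing in the rank, Lemma~\ref{lem:posted} gives
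\begin{equation}
\label{eq:budget}
\E[\eta(\xi)\,v\,x(b)]\le W_i/3.
\end{equation}

We compare each type's charge with its budget $\eta(\xi)vx(b)$.
\begin{itemize}
\item If $b=0$, the charge is $L(v,0)\le\mu(1-\xi)vx(0)$, which is within the budget.
\item If $b>0$ and $v\le\kappa\psi(b)$, then $L(v,b)=0$. The charge minus the budget is $\bigl(\kappa\psi-(1+\eta(q))\phi\bigr)x$, evaluated at $b$.
\item If $b>0$ and $v>\kappa\psi(b)$, the only charge is $L(v,b)$. The charge minus the budget is at most $-\gamma(q)\phi x$.
\end{itemize}
Accordingly, let
\[
c(q,r)=\max\bigl\{\kappa-(1+\eta(q))\,r,\ -\gamma(q)\,r\bigr\}.
\]
Using~\eqref{eq:budget}, and the fact that $x=\hx$ on the support of the bid, we obtain
\[
C_i-\frac{W_i}{3}\le\int_{(0,\lambda)}\psi\,c(q,r)\,\hx\,dq.
\]
Theorem~\ref{thm:main} is thus a consequence of the following statement.

\begin{theorem}
\label{thm:single}
For every bidder, $\int_{(0,\lambda)}\psi\,c(q,r)\,\hx\,dq\le0$.
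\end{theorem}

\section{The Single-Buyer Inequality}
\label{sec:single}

Call a bid \emph{weak} if $r<0.9$ there, and \emph{strong} otherwise. Let $D$ and $S$ be the sets of weak and strong bids in $(0,\lambda)$. The function $c$ is nonincreasing in $r$. Since $\kappa=1.3\cdot0.9$, we have
\begin{equation}
\label{eq:sign}
c(q,r)\le1.3\,(0.9-r)\ \text{ if }r<0.9,\qquad c(q,r)\le0\ \text{ if }r\ge0.9.
\end{equation}
So only weak bids can exceed their budget, and we must show that strong bids repay the excess. We keep track of the amount owed with the potential $\Phi=\hx\,P(s)$, where
\[
P(s)=1.3\cdot\begin{cases}
(0.9-s)\,s&0\le s\le0.1,\\
(0.9-s)(s+0.1)/2&0.1\le s\le0.7,\\
0.29-0.3\,s&0.7\le s\le0.9,\\
(1-s)(1.1-s)&0.9\le s\le1.
\end{cases}
\]
The function $P$ is continuous, is continuously differentiable except at $0.1$, and satisfies $0\le P(s)\le1-s$. It is concave on $[0,0.9]$ and has its maximum at $0.4$. We will bound the contributions of $S$ and $D$ by the integrals of $\psi\Phi'$ over these sets.

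\subsection{Strong Bids}

We first show that replacing the true rank by the ironed rank can only reduce the repayment. After this replacement, the bound holds pointwise.

\begin{lemma}
\label{lem:strong}
For every $t\in(0,\lambda)$,
\[
\int_S\psi\,c(q,r)\,\hx\,dq\le\int_{S\cap(0,t)}\psi\,\Phi'\,db.
\]
\end{lemma}

\begin{proof}
Let $h(\xi,b)=-\psi(b)\,c(\xi,r(b))\,\hx(b)$ for $b\in S$, and $h(\xi,b)=0$ for $b\in D$. Then $h\ge0$. For $\xi\in(s(0+),1)$, let $b_s(\xi)$ and $b_q(\xi)$ be the first bids at which $s$ and $q$, respectively, reach $\xi$. Since $q\le s$, we have $b_s(\xi)\le b_q(\xi)$.

On $[b_s(\xi),b_q(\xi))$ we have $q<\xi\le s$, so $\psi$ is constant there by Lemma~\ref{lem:structure}(b). For all but countably many $\xi$, it is also continuous at $b_q(\xi)$. For these $\xi$, moving from $b_s(\xi)$ to $b_q(\xi)$ leaves $\psi$ unchanged and does not decrease $r$ or $\hx$. Hence $h(\xi,b_q(\xi))\ge h(\xi,b_s(\xi))$. Integrating over $\xi$, and discarding the ranks below $s(0+)$, gives
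\begin{equation}
\label{eq:iron}
\int_S\psi\,c(q,r)\,\hx\,dq\le\int_S\psi\,c(s,r)\,\hx\,ds\le\int_{S\cap(0,t)}\psi\,c(s,r)\,\hx\,s'\,db.
\end{equation}
By~\eqref{eq:dynamics}, $\hx s'=(r-s)\hx'$, and $\Phi'=\bigl(P(s)+(r-s)P'(s)\bigr)\hx'$ almost everywhere. The lemma now follows from~\eqref{eq:iron} and Claim~\ref{cl:strong} below.
\end{proof}

\begin{claim}
\label{cl:strong}
If $0\le s\le1$ and $r\ge\max(s,0.9)$, then $(r-s)\,c(s,r)\le P(s)+(r-s)P'(s)$, where $P'(1)$ is the left derivative.
\end{claim}

\begin{proof}
Write $d=r-s\ge0$ and $\sigma=-P'(s)$, and evaluate $\eta$, $\gamma$ and $P$ at $s$. If $s\le0.4$, then $\sigma\le0$ and $c(s,r)\le0$, so the claim holds. In general we must show that
\[
(1+\eta)d^2+\bigl((1+\eta)s-\kappa-\sigma\bigr)d+P\ge0
\qquad\text{and}\qquad
\gamma d^2+(\gamma s-\sigma)d+P\ge0.
\]
By AM--GM it is enough that $\sigma\le\min(A_1,A_2)$, where
\[
A_1=(1+\eta)s-\kappa+2\sqrt{(1+\eta)P},\qquad A_2=\gamma s+2\sqrt{\gamma P}.
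\]

\noindent\textbf{Case 1: $0.4\le s\le0.9$.} On each of $[0.4,2/3]$ and $(2/3,0.9]$, the function $\eta$ is constant, $\gamma$ is affine with slope $0.45$, and $P$ is concave. A geometric mean of nonnegative concave functions is concave. So both $A_1$ and $\tilde A_2=A_2-0.45(s-2/3)^2$ are concave on each interval. On the first interval $\sigma=1.3(s-0.4)$ is affine, and on the second $\sigma\le0.39$. It therefore suffices to check the endpoints:
\[
\begin{array}{c|ccc|cc|c}
s&\eta&\gamma&P\ge&A_1\ge&\tilde A_2\ge&\sigma\le\\\hline
0.4&0.3&0.03&0.1625&0.26&0.11&0\\
2/3&0.3&0.15&0.1162&0.47&0.36&0.35\\\hline
2/3&0.325&0.175&0.1162&0.49&0.40&0.39\\
0.9&0.325&0.28&0.026&0.393&0.398&0.39
\end{array}
\]

\noindent\textbf{Case 2: $s=1-\varepsilon$ with $0\le\varepsilon\le0.1$.} Here $\sigma=0.13+2.6\varepsilon$ and $P\ge2.6\varepsilon^2$. Also $\gamma\ge0.28$ and $\gamma s\ge0.325-0.775\varepsilon$. Hence $A_1\ge0.155+2.38\varepsilon$ and $A_2\ge0.325+0.93\varepsilon$. Both are at least $\sigma$ for $\varepsilon\le0.1$.
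\end{proof}

\subsection{Weak Bids}

For weak bids a lagging rank works against us, because it lets weak types win more often. We control this effect with the last inequality in~\eqref{eq:dynamics}. Note that $s\le r<0.9$ on $D$, whereas $s\ge q\to1$ at $\lambda$. So $D\subseteq(0,t)$ for some $t<\lambda$, and $\psi$ is bounded on $D$.

Let $m(q)=\min\{q,(q+0.1)/2\}$. For $s\le0.9$ the definition of $P$ can be rewritten as
\begin{equation}
\label{eq:split}
P(s)=1.3\,(0.9-s)\,m(s)+0.65\,\bigl((s-0.7)^+\bigr)^2.
\end{equation}

\begin{claim}
\label{cl:weak}
If $0<q\le s\le r\le0.9$, then
\[
(0.9-r)\,\frac{m(q)\,s}{q\,r}+(0.9-s)\,m'(q)\ge0.9-r.
\]
\end{claim}

\begin{proof}
If $q<0.1$, then $m'(q)=1$ and the second term suffices. Otherwise we must show that
\[
(0.9-r)\frac{(q+0.1)\,s}{q\,r}+0.9-s\ge2\,(0.9-r).
\]
This inequality is affine in $s\in[q,r]$ and holds at $s=r$. At $s=q$ it is affine in $q\in[0.1,r]$ and holds at $q=r$. The remaining case $s=q=0.1$ reads $0.18/r+2r\ge1.2$, which holds by AM--GM.
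\end{proof}

\begin{lemma}
\label{lem:weak}
We have
\[
\int_D\psi\,c(q,r)\,\hx\,dq\le\int_D\psi\,\Phi'\,db.
\]
\end{lemma}

\begin{proof}
Consider the two auxiliary functions
\[
\Phi_q=1.3\,(0.9\hx-\hB)\,m(q),\qquad\Phi_s=1.3\,(0.9\hx-\hB)\,m(s).
\]
Like $\Phi$, they are locally Lipschitz and of bounded variation on $(0,\lambda)$. So all of the integrals below converge absolutely. We pass from the left side of the lemma to $\Phi_q$, then to $\Phi_s$, and then to $\Phi$.

First, $0.9\hx-\hB=(0.9-s)\hx$ has derivative $(0.9-r)\hx'$. By~\eqref{eq:dynamics}, Claim~\ref{cl:weak} and~\eqref{eq:sign}, almost everywhere on $D$,
\begin{equation}
\label{eq:step1}
\Phi_q'=1.3\bigl[(0.9-r)\,m(q)\,\hx'+(0.9-s)\,m'(q)\,\hx q'\bigr]\ge1.3\,(0.9-r)\,\hx q'\ge c(q,r)\,\hx q'.
\end{equation}

Second, we show that
\begin{equation}
\label{eq:step2}
\int_D\psi\,(\Phi_q-\Phi_s)'\,db\le0.
\end{equation}
On the set $\{q=s\}$ the function $\Phi_q-\Phi_s$ vanishes, so its derivative vanishes almost everywhere on that set. Now let $(b_1,b_2)$ be a component of $\{q<s\}$ that meets $D$. On this component $\psi$ is constant, so $r$ is nondecreasing. Its weak bids therefore form an initial segment, with endpoints $b_1$ and $b^*$, say. Its contribution to~\eqref{eq:step2} is the constant $\psi$ times the increment of
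\[
\Phi_q-\Phi_s=1.3\,(0.9-s)\,\hx\,\bigl(m(q)-m(s)\bigr)
\]
from $b_1$ to $b^*$. At $b^*$ this expression is at most $0$, because $q\le s\le0.9$ there. We check that it tends to $0$ at $b_1$.
\begin{itemize}
\item If $b_1>0$, then $q(b_1)=s(b_1)$.
\item If $b_1=0$ and $x(0)>0$, then $s(0+)=B(0)/x(0)=q(0)$.
\item If $b_1=0$ and $x(0)=0$, then $\hx$ tends to $0$.
\end{itemize}
Summing over the components proves~\eqref{eq:step2}.

Third, on the open set $\{s<0.9\}\supseteq D$, equation~\eqref{eq:split} gives $\Phi-\Phi_s=0.65\,\hx\,((s-0.7)^+)^2$. This is nondecreasing, so $\Phi_s'\le\Phi'$ on $D$. Together with~\eqref{eq:step1} and~\eqref{eq:step2}, this proves the lemma.
\end{proof}

\subsection{Combining the Bounds}

\begin{proof}[Proof of Theorem~\ref{thm:single}]
Take $t<\lambda$ large enough that $D\subseteq(0,t)$. Add Lemmas~\ref{lem:strong} and~\ref{lem:weak} and integrate by parts. Since $\Phi\ge0$ and $\psi$ is nonnegative and nondecreasing,
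\[
\int_{(0,\lambda)}\psi\,c(q,r)\,\hx\,dq\le\int_0^t\psi\,\Phi'\,db\le\psi(t)\,\Phi(t).
\]
We have $\psi=\phi/r\le\phi/q$ and $\Phi\le1-s\le1-q$. Every type that bids above $t$ has value at least $\phi(t)$. Therefore
\[
\psi(t)\,\Phi(t)\le\frac{\phi(t)\,(1-q(t))}{q(t)}\le\frac{\E\bigl[v\cdot\mathbf 1\{b>t\}\bigr]}{q(t)}.
\]
The value has finite mean, so the right side tends to $0$ as $t\to\lambda$.
\end{proof}

It follows that $C_i\le W_i/3$ for every bidder. Hence $\opt-W\le W/3$, which proves Theorem~\ref{thm:main}.

\section{Conclusions and Open problems}

We have shown that the smoothness bound for the all-pay auction is not tight when values are independent. No Bayes--Nash equilibrium loses more than a quarter of the optimal welfare, whereas coarse correlated equilibria can lose half. The proof measures each bidder against a common entrant, and then treats her as a single buyer facing an adversarial menu. Several questions remain.

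\begin{enumerate}
\item What is the exact price of anarchy? It lies between $1.185$ and $4/3$. We do not expect $4/3$ to be tight, since our argument never passes one bidder's unused budget to another.
\item Does a similar bound hold for contests with several prizes? The identity $B=q_ix_i$, on which Lemma~\ref{lem:structure} rests, is specific to a single prize.
\item For simultaneous all-pay auctions with fractionally subadditive bidders, \cite{CST} improves the factor $2$ to $1.82$ under complete information. Can our approach give an improvement for independent private valuations?
\end{enumerate}

\end{document}
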